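\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\en}[1]{\left< #1 \right>}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{Green's function for elliptic systems: sharp moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the Green's function of a uniformly elliptic system on $\R^d$, $d\ge2$, depends on the minimal radii of large-scale regularity at its two arguments. Bella and Giunti bounded the squared local $L^2$ norms of the Green's function and its derivatives using the $d$-th power of each radius. We replace $d$ by an explicit exponent $\kappa<d$, which depends on the dimension and the ellipticity, and show that the radius at an undifferentiated argument enters only through a lower order term. For systems with sufficiently many components, all the new bounds are attained up to a constant. This holds in every dimension under pointwise ellipticity, and for $d\le6$ under integral coercivity alone. For ensembles with finite range of dependence we obtain the optimal tails. In particular, the optimal stretched exponential exponent for the squared mixed derivative is $d/(2\kappa)$.
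\end{abstract}

\section{Introduction}

Quantitative stochastic homogenization compares an operator $-\nabla\cdot A\nabla$ with random coefficients to one with constant coefficients. In particular, the Green's function $G$ and its derivatives $\nabla_xG$, $\nabla_yG$, $\nabla_x\nabla_yG$ should decay as they do for the Laplacian, up to a random prefactor. This paper is about the exact size of that prefactor.

The prefactor is governed by the \emph{minimal radius} $r_*$ of Gloria, Neukamm, and Otto \cite{GNO}, above which the energy of $A$-harmonic functions has a mean value property. Such large-scale regularity goes back to Avellaneda and Lin \cite{AL} for periodic coefficients and to Armstrong and Smart \cite{AS} for random ones. The bound $\en{\exp(r_*^d/C)}<\infty$ holds under a logarithmic Sobolev inequality \cite{GNO} and under finite range of dependence \cite{GO}.

Bella and Giunti \cite{BG} derived Green's function estimates from the mean value property alone. With $r_*'$ the minimal radius of $A^t$, they proved
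\begin{equation}\label{BG}
\int_{B_1(x_0)}\int_{B_1(y_0)}|\nabla_x\nabla_yG|^2\le C\,\frac{(r_*(x_0)\,r_*'(y_0))^d}{|x_0-y_0|^{2d}},
\end{equation}
and similar bounds for $G$ and its gradients, again with the $d$-th power of both radii. The power of $|x_0-y_0|$ is optimal. The power of the radii is not: Widman's hole filling \cite{Wi}, a standard tool in this area (see \cite{GNO,BK}), lowers it by some small amount. Annealed bounds on $G$ are proved in \cite{DD,MO,CGO}, and further quenched bounds and expansions in \cite[Chapter 8]{AKM} and \cite{WX}. To our knowledge, neither the optimal power of the radii nor the optimal stochastic integrability at a given ellipticity has been identified.

We identify both. Theorem \ref{thm1} gives the improved bounds, Theorem \ref{thm2} shows that they are attained for every choice of the two radii, and Theorem \ref{thm3} gives matching upper and lower tail estimates.

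Below the minimal radius we need the exact rate at which the energy of an $A$-harmonic function decays on small balls. For symmetric equations in the plane, this rate was found by Piccinini and Spagnolo \cite{PS}. For pointwise elliptic systems, Koshelev \cite{Ko} proved power-weighted estimates by expansion in spherical harmonics, and found the sharp condition for H\"older continuity; see also Kalita \cite{Ka} and the account in \cite{BE}. The extremal examples there are of De Giorgi's type \cite{DG}. We borrow both the expansion and the examples, and we do not claim the value of the pointwise decay exponent as new, since it is implicit in that theory. We need the decay \emph{at} the critical exponent, and also under the integral coercivity assumed in \cite{BG,GNO}. Both are proved in Lemma \ref{decay}.

Two questions are left open. Under integral coercivity alone, for $d\ge7$ and ellipticity constant below an explicit threshold, we locate the optimal exponent only within an interval of length less than one. Proposition \ref{prop} shows that it can be strictly larger than in the pointwise case. Also, our optimality statements concern systems and do not cover a single equation.

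Section \ref{main} contains the statements. We prove Theorem \ref{thm1} in Section \ref{upper} and the remaining results in Section \ref{lower}.

\medskip
{\bf Notation.} Functions take values in $\R^m$. The constants $c,C>0$ and those implicit in $\lesssim$ and $\sim$ may depend on $d$, $m$, $\lambda$, and the constant $C_*$ in \eqref{mvp}. Balls without a specified center are centered at the origin, and $(u)_r:=\fint_{B_r}u$. We write $S$ for the unit sphere, $\omega=x/|x|$, $\bar u(x):=\fint_Su(|x|\,\cdot)$, and $\tilde u:=u-\bar u$. A function is $A$-harmonic in a ball $B$ if it is a weak solution in $H^1(B)$ of $-\nabla\cdot A\nabla u=0$. Unlabelled norms $\|\cdot\|$ are those of $L^2(\R^d)$.

\section{The main result}\label{main}

Let $d\ge2$ and $\lambda\in(0,1)$. Let $A$ be a measurable field of linear maps on $\R^{m\times d}$ such that
\begin{equation}\label{coer}
\int\nabla\zeta\cdot A\nabla\zeta\ge\lambda\int|\nabla\zeta|^2\quad\text{for all }\zeta\in C_c^\infty(\R^d;\R^m),\qquad|A(x)\xi|\le|\xi|.
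\end{equation}
This is the hypothesis of \cite{BG}. We also consider the stronger condition
\begin{equation}\label{point}
\xi\cdot A(x)\xi\ge\lambda|\xi|^2,\qquad|A(x)\xi|\le|\xi|\qquad\text{for a.e. $x$ and all }\xi\in\R^{m\times d}.
\end{equation}
Fix $C_*\ge1$. A \emph{minimal radius} at $x$ is any $r_*(x)\in[1,\infty]$ such that
\begin{equation}\label{mvp}
\fint_{B_r(x)}|\nabla u|^2\le C_*\fint_{B_s(x)}|\nabla u|^2\quad\text{if $r_*(x)\le r\le s$ and $u$ is $A$-harmonic in $B_s(x)$.}
\end{equation}
We write $r_*'$ for a minimal radius of $A^t$.

\medskip
{\bf The exponent.} Put $h:=(d-2)/2$ and $\mu_k:=k(k+d-2)$. For $\mu>0$ let
\[
\alpha(\mu):=\frac{\sqrt{\lambda^2h^2+\mu}-\sqrt{(1-\lambda^2)\mu}}{\lambda}.
\]
This is the positive root of
\begin{equation}\label{root}
2\alpha\sqrt{(1-\lambda^2)\mu}=\lambda(\mu+h^2-\alpha^2),
\end{equation}
so that $\alpha(\mu)^2<\mu+h^2$. Define
\[
\kappa_c:=d-2\min_{\mu\ge d-1}\alpha(\mu),\qquad\kappa_p:=d-2\min_{k=1,2,\dots}\alpha(\mu_k).
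\]
Then $0<\kappa_p\le\kappa_c<d$. The function $s\mapsto\alpha(s^2)$ is convex, with minimum $\lambda h$ at $s=h\sqrt{1-\lambda^2}$. Hence if $(1-\lambda^2)h^2\le d-1$, and in particular whenever $d\le6$,
\begin{equation}\label{equal}
\kappa_c=\kappa_p=d-\frac1\lambda\Big(\sqrt{\lambda^2(d-2)^2+4(d-1)}-2\sqrt{(1-\lambda^2)(d-1)}\Big).
\end{equation}
Otherwise $\kappa_c=d-\lambda(d-2)$.

\medskip
{\bf The Green's function.} For compactly supported $f,g\in L^2$, consider the finite energy solutions of
\[
-\nabla\cdot A\nabla u=f,\qquad-\nabla\cdot A\nabla v=-\nabla\cdot g,
\]
and set $T_{00}f:=u$, $T_{10}f:=\nabla u$, $T_{01}g:=v$, $T_{11}g:=\nabla v$. For $d\ge3$ the solutions are taken in $L^{2d/(d-2)}$. For $d=2$ we do not define $T_{00}$, we normalize $v$ so that its means over $B_{2r}\setminus B_r$ tend to zero as $r\to\infty$, and we put $T_{10}(A):=T_{01}(A^t)^*$. This is justified in Section \ref{green}. In all cases $T_{ij}(A)^*=T_{ji}(A^t)$.

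We let $\nabla_x^i\nabla_y^jG$ be the distributional kernel of $T_{ij}$, so that no existence hypothesis is needed. Throughout, $i,j\in\{0,1\}$, with $(i,j)\ne(0,0)$ if $d=2$. For $R:=|x_0-y_0|\ge10$ we estimate
\[
X_{ij}:=\int_{B_1(x_0)}\int_{B_1(y_0)}|\nabla_x^i\nabla_y^jG(A;x,y)|^2\,dy\,dx.
\]
Given an exponent $\kappa$ and $\rho,\rho'\ge1$, let
\[
\Phi(\rho):=\begin{cases}\rho^2&\text{if }\kappa<2,\\ \rho^2(1+\log\rho)&\text{if }\kappa=2,\\ \rho^\kappa&\text{if }\kappa>2,\end{cases}\qquad
\Psi_1(\rho):=\rho^\kappa,\qquad\Psi_0(\rho):=1+\frac{\Phi(\rho)}{R^2},
\]
and
\[
M_{ij}(\rho,\rho'):=R^{2(2-d-i-j)}\,\Psi_i(\rho)\,\Psi_j(\rho').
\]

\begin{theorem}\label{thm1}
Let $d\ge2$. Assume either \eqref{coer} and $\kappa=\kappa_c$, or \eqref{point} and $\kappa=\kappa_p$. Let $R=|x_0-y_0|\ge10$, $\rho:=\min\{r_*(x_0),R\}$, and $\rho':=\min\{r_*'(y_0),R\}$. Then the kernels are square integrable on $B_1(x_0)\times B_1(y_0)$, and
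\[
X_{ij}\le C\,M_{ij}(\rho,\rho').
\]
In particular, \eqref{BG} holds with $(r_*(x_0)r_*'(y_0))^\kappa$ in place of $(r_*(x_0)r_*'(y_0))^d$.
\end{theorem}

No factor in these bounds can be improved.

\begin{theorem}\label{thm2}
Let $d\ge2$ and $\kappa=\kappa_p$. There is $m_0(d,\lambda)$ such that the following holds for $m\ge m_0$ and $C_*\ge C(d,\lambda)$. For all $x_0,y_0$ with $R\ge10$ and all $\rho,\rho'\in[1,R]$, there is a field $A$ satisfying \eqref{point}, with minimal radii $r_*(x_0)=\rho$ and $r_*'(y_0)=\rho'$, such that
\[
X_{ij}\ge c\,M_{ij}(\rho,\rho')\qquad\text{for all }i,j.
\]
In the range of \eqref{equal}, one can take $m_0=2d+3$.
\end{theorem}

Since \eqref{point} implies \eqref{coer}, Theorem \ref{thm1} is also optimal under \eqref{coer} whenever \eqref{equal} holds. We turn to random coefficients.

\begin{theorem}\label{thm3}
Let $d\ge2$ and $\kappa=\kappa_p$.

(a) For every stationary ensemble with unit range of dependence that satisfies \eqref{point}, there is $C$ such that, for all $R=|x_0-y_0|\ge10$ and $\rho\in[1,R]$,
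\[
\PP\big(X_{ij}>C\,M_{ij}(\rho,\rho)\big)\le C\exp(-\rho^d/C).
\]

(b) If $m\ge m_0$, there is one such ensemble for which, for all these $x_0,y_0,\rho$,
\[
\PP\big(X_{ij}\ge c\,M_{ij}(\rho,\rho)\big)\ge\exp(-C\rho^d).
\]
\end{theorem}

Let $Z_{ij}:=R^{2(d-2+i+j)}X_{ij}$. Using $\rho\le R$ in (a) and taking $\rho=R$ in (b), we obtain the following.

\begin{corollary}\label{cor}
For every ensemble as in Theorem \ref{thm3}(a), there is $C$ such that
\[
\sup_{|x_0-y_0|\ge10}\en{\exp(Z_{ij}^s/C)}<\infty,
\]
with $s=d/(2\kappa)$ for $Z_{11}$. For $Z_{10}$ and $Z_{01}$ this holds with $s=d/\kappa$ if $\kappa<2$, and with $s=d/(2\kappa-2)$ if $\kappa>2$. For $Z_{00}$ it holds with $s=d/(2\kappa-4)$ if $\kappa>2$. For the ensemble in (b), each of these statements fails for every larger $s$ and every $C$.
\end{corollary}

\begin{remark}
Estimate \eqref{BG} yields $s=1/2$ for $Z_{11}$. The exponent $d(1-\epsilon)$ printed in the arXiv version of \cite[Corollary 2]{BG} cannot hold for systems, uniformly in $x_0,y_0$ and for all $\epsilon>0$, once $\kappa_p>1/2$. The bound on $\nabla_xG$ is printed in \cite{BG} with $r_*$ and $r_*'$ exchanged; transposing their bound on $\nabla_yG$ gives the radii used here. For $d=2$, Theorem \ref{thm1} also dispenses with the three-dimensional minimal radii of \cite[Corollary 1]{BG}.
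\end{remark}

\begin{remark}
By \eqref{root}, $\kappa<2$ if and only if $\lambda^2(d-1)>(1-\lambda^2)(d-2)^2$. This is Koshelev's condition, and under it $\Psi_0\le2$. For $m=1$, the De Giorgi--Nash theorem gives \eqref{morrey} below with $\alpha=h+\gamma$ for some $\gamma\in(0,1)$. Our proof then yields Theorem \ref{thm1} with $\kappa=2-2\gamma$. See \cite{Gu} for the size of $\gamma$.
\end{remark}

Outside the range of \eqref{equal}, the optimal exponent under \eqref{coer} lies in $[\kappa_p,\kappa_c]$ when $m\ge m_0$, and $\kappa_c-\kappa_p<\lambda$. Indeed, to the right of its minimum $s\mapsto\alpha(s^2)$ has second derivative at most $\lambda/h$, and for $d\ge7$ consecutive values $\sqrt{\mu_k}$, $k\ge1$, differ by at most $\sqrt{2d}-\sqrt{d-1}<\sqrt h$. One might hope that $\kappa_p$ is always the answer. It is not.

\begin{proposition}\label{prop}
For $d=9$ there are $\lambda$, $m$, and $C_*$ for which the estimate $X_{11}\le CM_{11}(\rho,\rho')$ with $\kappa=\kappa_p$ is false under \eqref{coer}.
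\end{proposition}

\section{Proof of Theorem \ref{thm1}}\label{upper}

Put $\alpha:=(d-\kappa)/2$, so that $\alpha^2<h^2+d-1$. We first prove the energy decay, then deduce bounds on the unit scale, and conclude by duality. We start with an elementary fact.

\begin{lemma}\label{angle}
Let $T$ be a contraction on a real Hilbert space. If $(P,TP)\ge\lambda\|P\|^2$ and $\|W\|\le\|P\|$, then
\[
(P+W,T(P-W))\ge\lambda(\|P\|^2-\|W\|^2)-2\sqrt{1-\lambda^2}\sqrt{\|P\|^2\|W\|^2-(P,W)^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $X:=P-W$ and $Y:=P+W$ are nonzero. Their angle $\theta$ is at most $\pi/2$, and $P$ lies between them. The map $Ix:=(Tx,(1-T^*T)^{1/2}x)$ is an isometry into the sum of two copies of the space. Identifying $y$ with $(y,0)$, the triangle inequality for angles gives
\[
\angle(Y,IX)\le\angle(Y,P)+\angle(P,IP)+\angle(IP,IX)\le\theta+\arccos\lambda\le\pi.
\]
Thus $(Y,TX)\ge\|X\|\|Y\|(\lambda\cos\theta-\sqrt{1-\lambda^2}\sin\theta)$, which is the claim.
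\end{proof}

\begin{lemma}[Energy decay]\label{decay}
Under either hypothesis of Theorem \ref{thm1}, every function $u$ that is $A$-harmonic in $B_s$ satisfies
\begin{equation}\label{morrey}
\int_{B_r}|\nabla u|^2\lesssim\Big(\frac rs\Big)^{2\alpha}\int_{B_s}|\nabla u|^2\qquad\text{for }0<r\le s.
\end{equation}
If $\kappa=2$, then in addition
\begin{equation}\label{radial}
\int_{B_s}|x|^{-2\alpha}|\nabla\bar u|^2\lesssim s^{-2\alpha}\int_{B_s}|\nabla u|^2.
\end{equation}
\end{lemma}

In both proofs we normalize $s=1$, $(u)_1=0$, and $\int_{B_1}|\nabla u|^2=1$, and we write $t=\log|x|$.

\subsection{Proof of Lemma \ref{decay} under \eqref{point}}

\step{1} Expansion in spherical harmonics. The flux $q:=A\nabla u$ is divergence free and satisfies
\begin{equation}\label{qh}
|\nabla u|^2+|q|^2\le\frac2\lambda\nabla u\cdot q,
\end{equation}
a form of ellipticity familiar from \cite{IS}. Let $(Y_l)$ be an orthonormal basis of the mean-zero functions in $L^2(S;\R^m)$ that consists of spherical harmonics. For $t<0$ put
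\[
v_l(t):=e^{ht}\int_Su(e^t\omega)\cdot Y_l,\qquad p_l(t):=e^{(h+1)t}\int_Sq(e^t\omega)\omega\cdot Y_l.
\]
Inside sums we drop the index $l$ and write $\mu\in\{\mu_1,\mu_2,\dots\}$ for the eigenvalue of $Y_l$. Then
\[
\mathcal E(t):=e^{dt}\int_S|\nabla u(e^t\omega)|^2=\mathcal E_0(t)+\sum\big[(v'-hv)^2+\mu v^2\big],
\]
where $\mathcal E_0$ is the contribution of $\bar u$, and $\int_{-\infty}^0\mathcal E=1$.

Testing $\nabla\cdot q=0$ with radial functions shows that $q\omega$ has mean zero on almost every sphere. Testing with radial multiples of $Y_l$ shows that the coefficient of $e^{(h+1)t}q$ along the unit vector $\mu^{-1/2}\nabla_SY_l$ is $\mu^{-1/2}(p'+hp)$. Hence $e^{dt}\int_S\nabla u\cdot q=\sum(vp)'$. By Bessel's inequality and \eqref{qh},
\begin{equation}\label{sphere}
\mathcal E_0+\sum\Big[(v'-hv)^2+\mu v^2+p^2+\frac{(p'+hp)^2}\mu\Big]\le\frac2\lambda\sum(vp)'.
\end{equation}
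The left-hand side is at most $2\mathcal E$.

\step{2} A monotonicity formula. Define
\[
F:=\sum\Big[\frac2\lambda vp+(h-\alpha)v^2-\frac{h+\alpha}\mu p^2\Big].
\]
By the last bound, the series converges in $W^{1,1}(-\infty,0)$ and has norm $\lesssim1$. So $F(-\infty)=0$ and $F(0)\lesssim1$. In \eqref{sphere} we substitute
\[
v'-hv=(v'-\alpha v)-(h-\alpha)v,\qquad p'+hp=(p'-\alpha p)+(h+\alpha)p,
\]
expand the squares, and drop the nonnegative terms $(p'-\alpha p)^2/\mu$. This gives
\begin{equation}\label{mono}
F'\ge2\alpha F+\mathcal E_0+\sum\big[(v'-\alpha v)^2+Q\big],
\end{equation}
where
\[
Q:=\big((h-\alpha)^2+\mu\big)v^2+\frac{(h+\alpha)^2+\mu}\mu\,p^2-\frac{4\alpha}\lambda vp.
\]
We have the identity
\begin{equation}\label{ident}
\big((h-\alpha)^2+\mu\big)\big((h+\alpha)^2+\mu\big)=(\mu+h^2-\alpha^2)^2+4\alpha^2\mu.
\end{equation}
Together with \eqref{root} and $\alpha\le\alpha(\mu)$, it shows that $Q\ge0$. Therefore
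\begin{equation}\label{mono2}
e^{-2\alpha t}F(t)+\int_t^0e^{-2\alpha t'}\mathcal E_0(t')\,dt'\le F(0)\lesssim1.
\end{equation}

\step{3} Coercivity of $F$. A direct computation gives
\[
2\alpha F+\sum Q=\sum(\mu+h^2-\alpha^2)\Big(v^2+\frac{p^2}\mu\Big)\gtrsim\sum\mu v^2.
\]
So \eqref{mono} implies $F'\gtrsim\mathcal E$, and hence $F(\log r)\gtrsim\int_{B_r}|\nabla u|^2$. Now \eqref{mono2} yields both \eqref{morrey} and \eqref{radial}. \qed

\subsection{Proof of Lemma \ref{decay} under \eqref{coer}}

\step{1} The test function. Let $v:=\chi u$, where $\chi$ is a radial cut-off for $B_{1/2}$ in $B_1$. For a radial Lipschitz weight $w\ge0$ put
\[
W:=\tilde v\otimes\nabla w,\qquad P:=w\nabla v+W=\nabla(w\tilde v)+w\nabla\bar v.
\]
The fields $w\nabla\bar v$ and $w^2\nabla\bar v$ are gradients of radial functions in $H_0^1(B_1)$. Hence $P$ is the gradient of a function in $H^1_0(B_1)$, so that $(P,AP)\ge\lambda\|P\|^2$. Likewise $w(P+W)=\nabla(w^2\tilde v)+w^2\nabla\bar v=\nabla\zeta$ for some $\zeta\in H_0^1(B_1)$. Testing the equation with $\chi\zeta$ gives
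\begin{equation}\label{test}
(P+W,A(P-W))=\int\nabla\zeta\cdot A(u\otimes\nabla\chi)-\int(\zeta\otimes\nabla\chi)\cdot A\nabla u.
\end{equation}

\step{2} Fix $r\le1/2$ and choose $w:=\max\{|x|,r\}^{-\alpha}$. The right-hand side of \eqref{test} involves only $B_1\setminus B_{1/2}$, so it is $\lesssim1$ uniformly in $r$. With $V(t,\omega):=e^{ht}(w\tilde v)(e^t\omega)$, set
\[
\nu^2:=\int_{\log r}^\infty\int_S|V|^2,\qquad Z:=\frac12\int_S|V(\log r,\cdot)|^2,\qquad D:=\int w^2|\nabla\bar v|^2+r^{-2\alpha}\int_{B_r}|\nabla\tilde v|^2.
\]
In polar coordinates,
\[
\|W\|=\alpha\nu,\qquad(P,W)=\alpha(h\nu^2+Z),\qquad\|P\|^2=D+\int_{\log r}^\infty\int_S\big(|\partial_tV-hV|^2+|\nabla_SV|^2\big).
\]
Since $V$ has mean zero on each sphere, we can write
\[
\|P\|^2=h^2\nu^2+2hZ+\sigma^2\qquad\text{with }\sigma\ge0\text{ and }\sigma^2\ge(d-1)\nu^2+D.
\]
In particular, $\|W\|\le\|P\|$ and $\|P\|^2\|W\|^2-(P,W)^2=\alpha^2(\nu^2\sigma^2-Z^2)$. Lemma \ref{angle} now gives
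\begin{equation}\label{quad}
\big[\lambda\sigma^2-2\alpha\sqrt{1-\lambda^2}\,\sigma\nu+\lambda(h^2-\alpha^2)\nu^2\big]+2\lambda hZ\lesssim1.
\end{equation}

\step{3} Suppose that $(1-\lambda^2)h^2<d-1$, so that $\alpha=\alpha(d-1)\ge\lambda h$. By \eqref{root}, the bracket in \eqref{quad} equals
\[
\lambda(\sigma-\sqrt{d-1}\,\nu)(\sigma-s_1\nu),\qquad s_1:=\frac{h^2-\alpha^2}{\sqrt{d-1}}<\sqrt{d-1}.
\]
Since $\sigma\ge\sqrt{d-1}\,\nu$, this is $\gtrsim\sigma^2-(d-1)\nu^2\ge D$. So $D\lesssim1$, which gives \eqref{morrey} and, as $r\to0$, also \eqref{radial}.

\step{4} In the remaining case, $h>0$ and $\alpha=\lambda h$, so $\kappa>2$. The bracket equals $\lambda(\sigma-h\sqrt{1-\lambda^2}\,\nu)^2$. Hence $Z\lesssim1$ for all $r\le1/2$, and integration in $r$ gives $\int_{B_r}|\tilde u|^2\lesssim r^{2\alpha+2}$.

Now use Step 1 with $w$ a radial cut-off for $B_{r/2}$ in $B_r$. The right-hand side of \eqref{test} vanishes, so $\lambda\|P\|^2\le2\|P\|\|W\|+\|W\|^2$. Therefore
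\[
\int_{B_{r/2}}|\nabla u|^2\le\|P\|^2\lesssim\|W\|^2\lesssim r^{-2}\int_{B_r}|\tilde u|^2\lesssim r^{2\alpha}.
\]
This proves \eqref{morrey}. \qed

\subsection{Proof of the Green's function bounds}\label{green}

\begin{lemma}\label{local}
If $s\ge3/2$ and $u$ is $A$-harmonic in $B_s$, then
\[
\int_{B_{3/2}}|\nabla u|^2\lesssim s^\kappa\fint_{B_s}|\nabla u|^2,\qquad\int_{B_{3/2}}|u-(u)_s|^2\lesssim\Phi(s)\fint_{B_s}|\nabla u|^2.
\]
\end{lemma}

\begin{proof}
Normalize $\fint_{B_s}|\nabla u|^2=1$. By \eqref{morrey}, $\fint_{B_r}|\nabla u|^2\lesssim(s/r)^\kappa$, which gives the first claim. By Poincar\'e's inequality and $s^\kappa\le\Phi(s)$, it remains to show that $|(u)_{3/2}-(u)_s|^2\lesssim\Phi(s)$. We have
\begin{equation}\label{means}
|(u)_{r'}-(u)_r|\lesssim r\Big(\fint_{B_r}|\nabla u|^2\Big)^{1/2}\qquad\text{for }r/2\le r'\le r.
\end{equation}
If $\kappa\ne2$, we sum this over dyadic radii. If $\kappa=2$, then $2\alpha=d-2$. For $x\in B_1$, the Cauchy--Schwarz inequality and \eqref{radial} give
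\[
|\bar u(\tfrac32x)-\bar u(sx)|^2\le\log s\int_0^s|\partial_r\bar u|^2\,r\,dr\lesssim s^2\log s,
\]
and we average over $x$.
\end{proof}

The rest is an operator form of the duality argument of \cite{AL,BG}.

\step{1} For any ball $B$ of radius $2R$ we claim that
\begin{equation}\label{opnorm}
\|T_{ij}\|_{L^2(B)\to L^2(B)}\lesssim R^{2-i-j}.
\end{equation}
If $d\ge3$ or $i=j=1$, this follows from the energy estimate and Sobolev's inequality.

Let $d=2$ and $B=B_{2R}$. Let $\nabla v=T_{11}g$ with $g$ supported in $B$, and let $g'$ be supported outside $B_r$, where $r\ge2R$. Then $T_{11}(A^t)g'$ is the gradient of a function that is $A^t$-harmonic in $B_r$. So \eqref{morrey} gives
\[
|(g',\nabla v)|=|(T_{11}(A^t)g',g)|\lesssim(R/r)^\alpha\|g'\|\|g\|.
\]
That is, $\|\nabla v\|_{L^2(\R^2\setminus B_r)}\lesssim(R/r)^\alpha\|g\|$. By Poincar\'e's inequality, the means of $v$ over $B_{2r}\setminus B_r$ converge, and the limit does not depend on the center. This limit differs from $(v)_{2R}$ by at most $C\|g\|$. Hence $T_{01}$ is well defined and satisfies \eqref{opnorm}, and by duality so does $T_{10}$.

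The operator $T_{01}(A^t)$ annihilates divergence free fields and maps $A^t\nabla\zeta$ to $\zeta$ for $\zeta\in C_c^\infty$. So also for $d=2$, the field $T_{10}f$ is locally the gradient of a solution of $-\nabla\cdot A\nabla u=f$.

\step{2} Let $L:=R/3$. In $L^2(B_L(x_0))$, let $\mathcal H_0$ be the subspace of solutions in $H^1_{\rm loc}$, and let $\mathcal H_1$ be the subspace of gradients of $A$-harmonic functions. They are closed by the inequalities of Caccioppoli and Poincar\'e. Let $\Pi_i$ be the orthogonal projection onto $\mathcal H_i$, followed by restriction to $B_1(x_0)$. We claim that its Hilbert--Schmidt norm satisfies
\begin{equation}\label{HS}
\|\Pi_i\|_{HS}^2\lesssim R^{-d}\Psi_i(\rho).
\end{equation}

Take $x_0=0$ and $s:=\min\{\max\{r_*(0),3/2\},L/2\}$, so that $s\sim\rho$. For a solution $u$ and $s\le r\le L/2$, we have by \eqref{mvp} and Caccioppoli's inequality
\[
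\fint_{B_r}|\nabla u|^2\lesssim\fint_{B_{L/2}}|\nabla u|^2\lesssim R^{-2}\fint_{B_L}|u|^2.
\]
Summing \eqref{means} over dyadic radii gives $|(u)_s|^2\lesssim\fint_{B_L}|u|^2$. With Lemma \ref{local}, we conclude that
\begin{equation}\label{op}
\int_{B_{3/2}}|\nabla^iu|^2\lesssim R^{-d}\Psi_i(\rho)\int_{B_L}|\nabla^iu|^2,\qquad i=0,1.
\end{equation}

Next choose equally spaced radii $3/2=r_0>\dots>r_d=5/4$. By Caccioppoli's inequality, the restriction of solutions from $L^2(B_{r_{l-1}})$ to $L^2(B_{r_l})$ factors boundedly through the embedding $H^1(B_{r_l})\subset L^2(B_{r_l})$. The $n$-th singular value of this embedding is $\lesssim n^{-1/d}$, so it lies in the Schatten class of order $2d$. By H\"older's inequality for Schatten norms, the product of the $d$ restrictions is Hilbert--Schmidt.

Using Caccioppoli's inequality once more, the restriction of solutions from $L^2(B_{3/2})$ to $H^1(B_1)$ has Hilbert--Schmidt norm $\lesssim1$. Together with \eqref{op}, this proves \eqref{HS}. For $i=1$ we apply it to $u-(u)_{3/2}$ and use Poincar\'e's inequality.

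\step{3} Define $\Pi_j'$ in the same way for $A^t$ at $y_0$. Regard $T_{ij}$ as an operator from $L^2(B_L(y_0))$ to $L^2(B_L(x_0))$. The two balls are disjoint. So its range lies in $\mathcal H_i$, and the range of its adjoint lies in the corresponding space for $A^t$. Its compression to the unit balls is therefore $\Pi_iT_{ij}(\Pi_j')^*$. By \eqref{opnorm} and \eqref{HS}, this operator is Hilbert--Schmidt, and
\[
X_{ij}=\|\Pi_iT_{ij}(\Pi_j')^*\|_{HS}^2\lesssim R^{-2d}R^{2(2-i-j)}\Psi_i(\rho)\Psi_j(\rho')=M_{ij}(\rho,\rho').
\]
This proves Theorem \ref{thm1}. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3} and of Proposition \ref{prop}}\label{lower}

From now on $\kappa=\kappa_p$, $\alpha=(d-\kappa)/2$, and $\lambda_0:=(1+\lambda)/2$. We use triangular systems in which one scalar component solves a Poisson equation and carries the signal from $y_0$ to $x_0$. Two further blocks amplify the signal near these points.

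\subsection{The model field}\label{model}

\step{1} A singular solution. Choose $k$ with $\alpha=\alpha(\mu_k)$ and put $\mu:=\mu_k$. Let $n-1$ be the dimension of the space of scalar spherical harmonics of degree $k$. Let $U:S\to\R^n$ have as its first $n-1$ components a constant multiple of an orthonormal basis of this space, and let its last component be zero.

By the addition theorem we can arrange that $|U|=1$. Then $0=\frac12\Delta_S|U|^2=|\nabla_SU|^2-\mu$. With $\mathbf n$ the last basis vector of $\R^n$, the matrices
\[
\Xi_1:=U\otimes\omega,\qquad\Xi_2:=\mu^{-1/2}\nabla_SU,\qquad\Xi_3:=\mathbf n\otimes\omega
\]
are therefore orthonormal at each $\omega$. For parameters $a>0$ and $b\ge0$ let
\[
\phi^0:=|x|^{a-h}U+b\,\frac{|x|^{a-h}-1}{a-h}\,\mathbf n,
\]
with the second term omitted if $b=0$. Then
\[
\nabla\phi^0=|x|^{a-h-1}\xi,\qquad\xi:=(a-h)\Xi_1+\sqrt\mu\,\Xi_2+b\,\Xi_3.
\]
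For a function $f$ of $r=|x|$, the field
\[
q[f]:=f\,\Xi_1+\mu^{-1/2}\big(rf'+(d-1)f\big)\Xi_2
\]
is divergence free away from the origin. If it is locally square integrable, it is divergence free in $\R^d$, because points have zero capacity. In particular, this applies to
\[
q[\sqrt\mu\,r^{a-h-1}]=r^{a-h-1}\eta,\qquad\eta:=\sqrt\mu\,\Xi_1+(a+h)\Xi_2.
\]
We have $\xi\cdot\eta=2a\sqrt\mu$. By \eqref{ident} with $a$ in place of $\alpha$, the angle between $\xi$ and $\eta$ is $\arccos\lambda$ exactly when
\begin{equation}\label{b}
\lambda^2|\eta|^2b^2=4(1-\lambda^2)a^2\mu-\lambda^2(\mu+h^2-a^2)^2.
\end{equation}

Fix $\rho\ge2$. If $\kappa\ne2$, take $a=\alpha$ and $b=0$. If $\kappa=2$, so that $\alpha=h$, take
\[
a=h+\frac1{2(1+\log\rho)}
\]
and define $b$ by \eqref{b}. In this case the right-hand side of \eqref{b} vanishes at $a=h$ and has positive derivative on $[h,h+\frac12]$, so $b^2\sim a-h$.

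Let $A^0(\omega)$ be the rotation by $\arccos\lambda$ in the plane of $\xi$ and $\eta$ that turns $\xi$ towards $\eta$, extended by the identity on the orthogonal complement. It satisfies \eqref{point} and is smooth in $\omega$, uniformly in $\rho$. Moreover, $A^0\nabla\phi^0=q[f^0]$, where $f^0$ is a constant multiple of $r^{a-h-1}$.

\step{2} Localization. Let $\chi$ and $\chi'$ be radial cut-offs for $B_{1/2}$ in $B_1$ and for $B_{1/4}$ in $B_{1/2}$, respectively. For a small $\tau>0$ put
\[
\phi^1:=\tau\chi\phi^0,\qquad a^1:=\chi'A^0+(1-\chi')\lambda_0I,\qquad\beta^1:=\tau q[\chi f^0]-a^1\nabla\phi^1.
\]
On $B_{1/2}$ we have $\beta^1=(1-\chi')(A^0-\lambda_0I)\nabla\phi^1$. Hence $|\beta^1|\le C\tau(1-\chi')$ everywhere. We fix $\tau$ so that $C\tau\le(1-\lambda)/4$.

Define $\phi:=\rho\,\phi^1(\cdot/\rho)$, $a_\rho:=a^1(\cdot/\rho)$, and $\beta_\rho:=\beta^1(\cdot/\rho)$. Then $\phi$, $a_\rho-\lambda_0I$, and $\beta_\rho$ vanish outside $B_\rho$, and $\beta_\rho$ vanishes in $B_{\rho/4}$. Since $\rho^{a-\alpha}\sim1$, we have
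\begin{gather}
\nabla\cdot(a_\rho\nabla\phi+\beta_\rho)=0,\qquad|\nabla\phi|\lesssim(\rho/|x|)^{\kappa/2},\qquad|\nabla a_\rho|+|\nabla\beta_\rho|\lesssim1/|x|,\label{prof1}\\
\int_{B_1}|\nabla\phi|^2\gtrsim\rho^\kappa,\qquad\text{and}\qquad\int_{B_1}|\phi|^2\gtrsim\Phi(\rho)\quad\text{if }\kappa\ge2.\label{prof2}
\end{gather}
For $\kappa=2$, the last bound comes from the last component of $\phi$, whose size on $B_1$ is $\gtrsim\rho b/(a-h)\sim\rho\sqrt{1+\log\rho}$.

\step{3} The block structure. Put $m_0:=2n+1$. It suffices to treat $m=m_0$, since further components can be decoupled. Write $u=(u_1,u_0,u_2)\in\R^n\times\R\times\R^n$. Let $\M$ be the compact convex set of tensors that satisfy \eqref{point} and have the form
\[
\begin{pmatrix}A_1&K_1&0\\0&\lambda_0I&K_2^t\\0&0&A_2^t\end{pmatrix}.
\]
The blocks $A_1$ and $A_2$ then satisfy \eqref{point} as well. Changing the sign of $K_1$ or of $K_2$ is an orthogonal conjugation, so it preserves $\M$. Transposing and then exchanging $u_1$ with $u_2$ exchanges $(A_1,K_1)$ with $(A_2,K_2)$, so the roles of $x_0$ and $y_0$ are symmetric.

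Let $\Gamma$ be the fundamental solution of $-\Delta$. For any $\M$-valued field, a source in the middle component produces $u_2=0$ and a Poisson equation for $u_0$. So the middle diagonal entries of the kernels are those of $\lambda_0^{-1}\Gamma(x-y)$, and
\begin{equation}\label{middle}
X_{ij}\gtrsim R^{2(2-d-i-j)}.
\end{equation}

Let $2\le\rho,\rho'\le R/10$ and $\mathbf e:=(x_0-y_0)/R$. The \emph{model field} $\hat A$ is given by
\[
(A_1,K_1)=(a_\rho,\beta_\rho\otimes\mathbf e)(\cdot-x_0),\qquad(A_2,K_2)=(a_{\rho'},\beta_{\rho'}\otimes\mathbf e)(\cdot-y_0).
\]
Near $x_0$ it is a convex combination of ${\rm diag}(A^0,\lambda_0I,\lambda_0I)$ and a tensor within distance $(1-\lambda)/4$ of $\lambda_0I$. The analogous statement holds near $y_0$, and elsewhere $\hat A=\lambda_0I$. Thus $\hat A$ takes values in $\M$.

\subsection{A stable lower bound}

The next lemma assumes nothing about $A$ away from $x_0$ and $y_0$ except that it takes values in $\M$. Averaging over signs removes the coupling terms located there.

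\begin{lemma}\label{key}
There are $\delta,\varepsilon\in(0,\frac1{10})$ with the following property. Let $2\le\rho,\rho'\le\varepsilon R$. Let $D$ and $D'$ be measurable sets with $B_\rho(x_0)\subset D\subset B_{2\rho}(x_0)$ and $B_{\rho'}(y_0)\subset D'\subset B_{2\rho'}(y_0)$. Let $A$ be an $\M$-valued field such that
\begin{equation}\label{close}
|A(x)-\hat A(x)|\le\delta\Big(\frac{|x-x_0|}\rho+\frac1{|x-x_0|}\Big)\qquad\text{on }D,
\end{equation}
and likewise on $D'$ with $y_0$ and $\rho'$. For signs $\sigma,\sigma'$, obtain $A^{\sigma\sigma'}$ from $A$ by multiplying $K_1$ by $\sigma$ on $D$ and $K_2$ by $\sigma'$ on $D'$. Then
\[
\max_{\sigma,\sigma'}X_{ij}(A^{\sigma\sigma'})\gtrsim M_{ij}(\rho,\rho')\qquad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
Call $x_0$ \emph{plain} if $i=0$ and $\Phi(\rho)\le R^2$, and \emph{amplified} otherwise. Do the same for $y_0$ with $j$ and $\rho'$. If both points are plain, the claim follows from \eqref{middle}.

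Suppose that $x_0$ is amplified. Put $\psi(r):=r^{\kappa/2}$ if $i=1$, and $\psi(r):=\Phi(r)^{1/2}$ if $i=0$. In the latter case necessarily $\kappa\ge2$, and so $d\ge3$. In both cases, $r^{-\kappa/2}\psi(r)$ is nondecreasing and
\begin{equation}\label{psi}
R^{-2i}\Psi_i(\rho)\sim R^{-2}\psi(\rho)^2.
\end{equation}

\step{1} The dual solution at an amplified point. Take $x_0=0$. Let $g$ be the restriction of $\nabla^i\phi$ to $B_1$, normalized in $L^2$, and let $\Lambda(v):=\int g\cdot\nabla^iv$. By \eqref{prof2}, $\Lambda(\phi)\gtrsim\psi(\rho)$. Let $z$ be the finite energy solution of
\[
\int\nabla z\cdot A_1\nabla v=\Lambda(v)\qquad\text{for all }v,
\]
and put $J:=-K_1^t\nabla z$. We have $\|\nabla z\|\lesssim1$, and we claim that
\begin{equation}\label{dual}
\|\nabla z\|_{L^2(\R^d\setminus B_r)}\lesssim r^{-d/2}\psi(r)\qquad\text{for }r\ge2.
\end{equation}
Indeed, let $g'$ be supported outside $B_r$, and let $v$ be the finite energy solution of $-\nabla\cdot A_1\nabla v=-\nabla\cdot g'$. Then $(g',\nabla z)=\Lambda(v)$, and $v$ is $A_1$-harmonic in $B_r$. Lemma \ref{local} gives $|\Lambda(v)|\lesssim r^{-d/2}\psi(r)\|g'\|$. For $i=0$ we have also used the Sobolev bound $|(v)_r|\lesssim r^{1-d/2}\|\nabla v\|$.

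\step{2} We show that
\begin{equation}\label{dipole}
\int_DJ=\Lambda(\phi)\,\mathbf e+o(1)\,\psi(\rho),\qquad\int_D|J|\lesssim\psi(\rho).
\end{equation}
Here $o(1)\to0$ as $\delta\to0$, uniformly in all other data. The key estimate is
\begin{equation}\label{error}
\int_D|A-\hat A|\,(\rho/|x|)^{\kappa/2}|\nabla z|\le o(1)\,\psi(\rho).
\end{equation}
By \eqref{close} and \eqref{dual}, the annulus $B_{2r}\setminus B_r$ with $2\le r\le2\rho$ contributes at most
\[
C\delta\Big(\frac r\rho+\frac1r\Big)\Big(\frac\rho r\Big)^{\kappa/2}\psi(r)\lesssim\delta\Big(\frac r\rho+\frac1r\Big)\psi(\rho).
\]
The sum over dyadic $r$ is $\lesssim\delta\psi(\rho)$. The ball $B_2$ contributes at most $C\rho^{\kappa/2}$ times the $L^2(B_2)$ norm of $\min\{2,\delta(1+1/|x|)\}\,|x|^{-\kappa/2}$. Since $\kappa<d$, this norm is $o(1)$. This proves \eqref{error}.

By \eqref{error}, $J$ differs in $L^1(D)$ from $-(\beta_\rho\cdot\nabla z)\,\mathbf e$ by $o(1)\psi(\rho)$. Since $\beta_\rho$ is bounded and supported in $\overline{B_\rho}\setminus B_{\rho/4}$, the second claim in \eqref{dipole} follows from \eqref{dual}, or from $\|\nabla z\|\lesssim1$ if $\rho<8$. The first claim follows from \eqref{prof1} and \eqref{error}, which give
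\[
-\int\beta_\rho\cdot\nabla z=\int\nabla z\cdot a_\rho\nabla\phi=\int\nabla z\cdot A_1\nabla\phi+o(1)\psi(\rho)=\Lambda(\phi)+o(1)\psi(\rho).
\]
If $y_0$ is amplified, we define $\psi'$, $g'$, $z'$, and $J'$ in the same way from $A_2$ and $K_2$, and the analogue of \eqref{dipole} holds.

\step{3} Conclusion when both points are amplified. Place $g$ in the component $u_1$ and $g'$ in the component $u_2$. Let
\[
\mathcal G^{\sigma\sigma'}:=(g,T_{ij}(A^{\sigma\sigma'})g'),
\]
so that $|\mathcal G^{\sigma\sigma'}|^2\le X_{ij}(A^{\sigma\sigma'})$.

For the field $A$ and the source $g'$, we solve the triangular system from the bottom row up. This gives $u_2=z'$ and $-\lambda_0\Delta u_0=-\nabla\cdot J'$. Testing the top row with $z$ gives $\Lambda(u_1)=\int J\cdot\nabla u_0$. So $\mathcal G^{++}$ is bilinear in $(J,J')$.

The functions $z$ and $z'$ do not depend on $K_1$ and $K_2$. Hence the sign changes only multiply $J$ by $\sigma$ on $D$ and $J'$ by $\sigma'$ on $D'$. Consequently,
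\[
\frac14\sum_{\sigma,\sigma'}\sigma\sigma'\,\mathcal G^{\sigma\sigma'}=\frac1{\lambda_0}\int_D\int_{D'}J(x)\cdot\nabla_x\nabla_y\Gamma(x-y)\,J'(y)\,dy\,dx.
\]
On $D\times D'$ we have $\nabla^2\Gamma(x-y)=\nabla^2\Gamma(R\mathbf e)+O(\varepsilon R^{-d})$, and $|\mathbf e\cdot\nabla^2\Gamma(R\mathbf e)\mathbf e|\sim R^{-d}$. By \eqref{dipole}, for small $\delta$ and $\varepsilon$ the right-hand side has modulus $\gtrsim R^{-d}\psi(\rho)\psi'(\rho')$. By \eqref{psi}, the square of this quantity is $\sim M_{ij}(\rho,\rho')$.

\step{4} Conclusion when one point is plain. By symmetry, let $x_0$ be plain. Take $g:=|B_1|^{-1/2}\mathbf 1_{B_1(x_0)}$ in the component $u_0$. The same computation gives
\[
\frac12\sum_{\sigma'}\sigma'\,\mathcal G^{+\sigma'}=\frac1{\lambda_0}\int\int_{D'}g(x)\,\nabla_y\Gamma(x-y)\cdot J'(y)\,dy\,dx.
\]
This also holds for $d=2$, because our normalization selects the solution that decays at infinity. Since $|\mathbf e\cdot\nabla\Gamma(R\mathbf e)|\sim R^{1-d}$, the modulus is $\gtrsim R^{1-d}\psi'(\rho')$. The square of this quantity is $\sim M_{0j}(\rho,\rho')$.
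\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

If $R<2/\varepsilon$, take $A=\lambda_0I$ and use \eqref{middle}. Otherwise take $A=\hat A$, built with the radii $\bar\rho:=\max\{2,\varepsilon\rho\}$ and $\bar\rho':=\max\{2,\varepsilon\rho'\}$. Note that $M_{ij}(\bar\rho,\bar\rho')\sim M_{ij}(\rho,\rho')$. Apply Lemma \ref{key} with $D=B_{\bar\rho}(x_0)$ and $D'=B_{\bar\rho'}(y_0)$. The four fields $A^{\sigma\sigma'}$ are conjugate by constant orthogonal maps of $\R^m$, so they have the same $X_{ij}$. This gives the lower bounds.

It remains to check \eqref{mvp}. Take $x_0=0$. Suppose that $u$ is $A$-harmonic in $B_s$ and that $A=\lambda_0I$ on $B_s\setminus B_r$. Let $v$ be the harmonic function with the same boundary values as $u$. The energy estimate gives $\lambda\|\nabla(u-v)\|_{L^2(B_s)}\le2\|\nabla v\|_{L^2(B_r)}$. Hence
\[
\fint_{B_r}|\nabla u|^2\le(1+2/\lambda)^2\fint_{B_r}|\nabla v|^2\le(1+2/\lambda)^2\fint_{B_s}|\nabla u|^2,
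\]
since $|\nabla v|^2$ is subharmonic and $v$ minimizes the Dirichlet energy.

This proves \eqref{mvp} when $r$ and $s$ both lie in $[\bar\rho,R/2]$ or both lie in $[2R,\infty)$. On $[\bar\rho/2,\bar\rho]$ and on $[R/2,2R]$ the inequality is trivial, because the radii are comparable. Chaining these ranges and using $\bar\rho/2\le\rho$ shows that $\rho$ is a minimal radius at $x_0$. The argument for $A^t$ at $y_0$ is the same. \qed

\subsection{Proof of Theorem \ref{thm3}}

For (a) we use the following result of Gloria and Otto \cite[Corollary 6]{GO}, which covers nonsymmetric systems. Consider a stationary ensemble with unit range of dependence such that $\xi\cdot A\xi\ge\lambda_1|\xi|^2$ and $\xi\cdot A\xi\ge|A\xi|^2$ for some $\lambda_1>0$. Then there is a stationary $r_*$ satisfying \eqref{mvp}, with $C_*=C(d,m,\lambda_1)$, such that $\en{\exp(r_*^d/C)}<\infty$ for some $C$.

We apply this to $\lambda A$ and $\lambda A^t$ with $\lambda_1=\lambda^2$. Outside an event of probability at most $C\exp(-\rho^d/C)$, both $r_*(x_0)$ and $r_*'(y_0)$ are at most $\rho$. So (a) follows from Theorem \ref{thm1}.

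For (b) we force the coefficients to resemble the model field near the two points. That prescribing a ball of radius $\rho$ should cost $\exp(-C\rho^d)$ is observed in \cite{AM}. To retain the exact exponent at this cost, we let the precision vary with the position, as in \eqref{close}.

\step{1} The ensemble. Fix a small $\ell\in(0,\frac14)$. Take a Poisson point process of unit intensity, with independent marks distributed uniformly on $\M$. Let $A(x)$ be the mark of the point nearest to $x$ if that point is within distance $\ell$, and $\lambda_0I$ otherwise. This ensemble is stationary, has unit range of dependence, and satisfies \eqref{point}.

The set $\M$ is convex and has diameter at most $2$. So for $s\le2$, a ball of radius $s$ about any point of $\M$ contains a copy of $\M$ scaled by $s/2$. Its probability is therefore at least $(s/2)^{\dim\M}$.

\step{2} The event. As in the proof of Theorem \ref{thm2}, we may assume that $2\le\rho=\rho'\le\varepsilon R$. Consider a grid of cubes of diameter $\ell$ with a vertex at $x_0$, and let $\mathcal Q$ be the family of those cubes that meet $B_{3\rho/2}(x_0)$. Define $\mathcal Q'$ in the same way at $y_0$.

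Let $\Omega$ be the following event. Each $Q\in\mathcal Q$, with center $z_Q$, contains exactly one point, and the mark of this point lies within
\[
s_Q:=\ell\,(1+|z_Q-x_0|)/\rho
\]
of $\hat A(z_Q)$. The corresponding condition holds for $\mathcal Q'$. By independence,
\[
-\log\PP(\Omega)\le C(\ell)\sum_{Q\in\mathcal Q}\Big(1+\log\frac2{s_Q}\Big)\le C(\ell)\rho^d,
\]
because $\int_{B_{2\rho}}\log(4\rho/|x|)\,dx\sim\rho^d$.

\step{3} On $\Omega$, let $D$ be the set of those $x$ at which $A(x)$ is the mark of a point in $\bigcup\mathcal Q$. Define $D'$ likewise. Then $B_\rho(x_0)\subset D\subset B_{2\rho}(x_0)$. For $x\in D$, the relevant cube $Q$ satisfies $|x-z_Q|\le2\ell$. By \eqref{prof1} and $|\hat A|\le1$,
\[
|A(x)-\hat A(x)|\le s_Q+\frac{C\ell}{|x-x_0|}\le C\ell\Big(\frac{|x-x_0|}\rho+\frac1{|x-x_0|}\Big).
\]
The same holds on $D'$. So Lemma \ref{key} applies on $\Omega$ once $C\ell\le\delta$.

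The field $A^{\sigma\sigma'}$ is obtained by changing signs in the marks of the points in the deterministic sets $\bigcup\mathcal Q$ and $\bigcup\mathcal Q'$. Each of these four transformations preserves the law of the marked process. Therefore
\[
4\,\PP\big(X_{ij}\ge cM_{ij}(\rho,\rho)\big)\ge\PP(\Omega)\ge\exp(-C\rho^d).
\]
This proves (b). \qed

\subsection{Proof of Proposition \ref{prop}}

Let $d=9$ and $\lambda=51^{-1/2}$. Then $h=7/2$, $\mu_1=8$, $\mu_2=18$, and \eqref{root} gives $\alpha(\mu_1)=\alpha(\mu_2)=1/2$. By convexity, $\kappa_p=8$. We mix these two extremal modes and show that the resulting model field satisfies \eqref{coer} with a constant larger than $\lambda$.

\step{1} For $k=1,2$, let $U_k$ be the map of Section \ref{model}. In the frame $(\Xi_1,\Xi_2)$ of $U_k$ put
\[
\xi_k:=(-3,\sqrt{\mu_k}),\qquad\eta_k:=(\sqrt{\mu_k},4),\qquad\varphi_k:=(-4,\sqrt{\mu_k}).
\]
Let $\xi:=(\xi_1/|\xi_1|,\xi_2/|\xi_2|)$ in the direct sum, and define $\eta$ and $\varphi$ in the same way. In both modes, $\eta_k\perp\varphi_k$ and $\angle(\xi_k,\eta_k)=\arccos\lambda$, and
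\[
\frac{\xi_k}{|\xi_k|}=\lambda\frac{\eta_k}{|\eta_k|}+\sqrt{1-\lambda^2}\,\frac{\varphi_k}{|\varphi_k|}.
\]
So $\angle(\xi,\eta)=\arccos\lambda$, and $\xi$, $\eta$, $\varphi$ lie in one plane $E$. Let $A^0$ be the corresponding rotation in $E$, extended by the identity, and let
\[
\phi^0:=|x|^{-3}\big(U_1/|\xi_1|,\,U_2/|\xi_2|\big).
\]
Cutting off the flux in each mode separately, we obtain \eqref{prof1} and \eqref{prof2} as before. The proof of Theorem \ref{thm2} then gives model fields $\hat A$ with minimal radii $\rho,\rho'$ and
\begin{equation}\label{eight}
X_{11}\gtrsim R^{-2d}(\rho\rho')^8.
\end{equation}

\step{2} A null Lagrangian. Extend $U=U_k$ to be homogeneous of degree zero. There are constant skew matrices $L_{pq}=-L_{qp}$ with $L_{pq}U=(x_p\partial_q-x_q\partial_p)U$. The form
\[
N_k(P,P'):=\sum_{p,q}Pe_p\cdot L_{pq}P'e_q
\]
is symmetric, and $\int N_k(\nabla\zeta,\nabla\zeta)=0$ for all $\zeta\in C_c^\infty$. On $S$ we have
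\[
\sum_q\omega_qL_{pq}U=-\partial_pU,\qquad\sum_qL_{pq}\partial_qU=-2h\,\partial_pU+\omega_p\Delta U.
\]
Hence $N_k(\Xi_1,\Xi_1)=0$, $N_k(\Xi_1,\Xi_2)=-\sqrt{\mu_k}$, and $N_k(\Xi_2,\Xi_2)=-2h$. It follows that
\[
N_k(\xi_k,\xi_k)=-\mu_k,\qquad N_k(\varphi_k,\varphi_k)=\mu_k,\qquad N_k(\xi_k,\varphi_k)=0.
\]
For $N:=(-2N_1/\mu_1)\oplus(3N_2/\mu_2)$ we obtain
\[
N(\xi,\xi)=\tfrac2{17}-\tfrac3{27}>0,\qquad N(\varphi,\varphi)=-\tfrac2{24}+\tfrac3{34}>0,\qquad N(\xi,\varphi)=0.
\]
Thus $N$ is positive definite on $E$, uniformly in $\omega$.

\step{3} The symmetric part of $A^0$ is $\lambda I$ on $E$ and $I$ on $E^\perp$. So for small $t>0$, the form $A^0+tN$ is bounded below by $\lambda':=\lambda+ct$. By the convex combination in Step 3 of Section \ref{model}, the same is true of $\hat A+t\,{\rm diag}(N,0,N)$ after decreasing $t$ if necessary. The choice of $t$ does not depend on $\rho$, $\rho'$, or $R$.

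Since $N$ integrates to zero on gradients, $\hat A$ satisfies \eqref{coer} with $\lambda'$ in place of $\lambda$. By \eqref{root}, $\kappa_p$ is strictly decreasing in $\lambda$, so $\kappa_p(9,\lambda')<8$. Taking $\rho=\rho'=R\to\infty$ in \eqref{eight} proves the proposition for the ellipticity constant $\lambda'$. \qed

\end{document}
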